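\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Lbb}{{\mathbb{L}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\Tbb}{{\mathbb{T}}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\oA}{{\overline A}}
\newcommand{\csm}{{c_{\text{SM}}}}
\newcommand{\Var}{{\rm Var}}
\DeclareMathOperator{\codim}{codim}

\title{Invariants of embedded resolutions via modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

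\begin{document}

\begin{abstract}
We determine all invariants of singularities obtained from an embedded
resolution by adding the Euler characteristics of the strata, with
weights in a $\Qbb$-vector space depending on multiplicities and
discrepancies. They are the linear functions of a sequence of zeta
functions $Z^N(s)$, with coefficients in finite-dimensional graded
algebras of modular symbols. The terms of degree $0$ are the topological
zeta functions of Denef and Loeser. In degree $2$, every cusp form of
weight two on $\Gamma_1(N)$ contributes a zeta function. The $Z^N$ are
not all specializations of the motivic zeta function.

We also classify the constructible functions sharing the two formal
properties of Aluffi's version of Verdier specialization, and determine
how far each of them lifts to the relative Grothendieck ring of
varieties. In this setting, a question of Aluffi has a negative answer.
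\end{abstract}

\maketitle


\section{Introduction}\label{intro}

\subsection{}
Let $X$ be a proper closed subscheme of a nonsingular variety $V$, and
let $w:W\to V$ be an embedded resolution. Write
\[
w^{-1}(X)=D=\sum_\ell m_\ell D_\ell\quad,\qquad
K_{W/V}=\sum_\ell(\nu_\ell-1)D_\ell\quad.
\]
For a nonempty set $I$ of indices, let $D_I^\circ$ be the set of points
lying on $D_\ell$ precisely for $\ell\in I$. For $p\in X$, put
$\chi_I(p)=\chi(D_I^\circ\cap w^{-1}(p))$. Several basic invariants of
the singularity of $X$ at $p$ have the form
\begin{equation}\label{formula}
\sum_I \chi_I(p)\, F\big((m_\ell,\nu_\ell)_{\ell\in I}\big)\quad.
\end{equation}
This is the case for the Euler characteristic of the Milnor fiber and
the Lefschetz numbers of the monodromy, by A'Campo's theorem \cite{AC};
for the topological zeta functions of Denef and Loeser \cite{DL1}; and
for Aluffi's extension of Verdier specialization to arbitrary
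subschemes \cite{Al}. Aluffi takes the resolution formula as the
definition, and uses weak factorization \cite{AKMW} to see that the
result does not depend on $w$. We ask which other invariants may be
defined in this way, and give a complete answer.

By a {\em formula\/} we mean a function $F$, with values in a
$\Qbb$-vector space, on the nonempty finite multisets
$\bd=((m_1,\nu_1),\dots,(m_r,\nu_r))$ of pairs of positive integers. It
is {\em invariant\/} if \eqref{formula} is independent of the
resolution for all $V$, $X$, $p$.

For $N\ge1$, let $A_N$ be the commutative graded $\Qbb$-algebra with a
generator $z_a$ of degree $1$ for each nonzero $a\in\Zbb/N$, and
relations
\begin{equation}\label{AN}
z_a+z_{-a}=0\quad,\qquad
z_az_b+z_bz_c+z_cz_a=0\quad\text{if }a+b+c=0\quad.
\end{equation}
The $z_a$ are nilpotent (Lemma~\ref{nilp}). In
$A_N(s):=A_N\otimes\Qbb(s)$, put
\begin{equation}\label{zeta}
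\zeta_N(m,\nu)=\begin{cases}
\dfrac1{ms+\nu}&\text{if $N$ divides $m$,}\\[10pt]
\dfrac{z_m}{1+(ms+\nu)z_m}&\text{otherwise,}
\end{cases}
\end{equation}
and $\zeta_N(\bd)=\prod_i\zeta_N(m_i,\nu_i)$. Let $Z^N_{X,V}(p)$ be the
sum \eqref{formula} for $F=\zeta_N$. Our main result is the
following.\smallskip

\noindent{\bf Theorem I.}
{\em
\begin{enumerate}
\item The zeta functions $Z^N_{X,V}(p)$ are independent of the
resolution.
\item A formula $F$ with values in $M$ is invariant if and only if, for
every $n$, there is a $\Qbb$-linear map
$\lambda:A_1(s)\times\dots\times A_n(s)\to M$ such that
\[
F(\bd)=\lambda(\zeta_1(\bd),\dots,\zeta_n(\bd))
\]
for all $\bd$ whose multiplicities $m_i$ are at most $n$.
\item The coefficients of $Z^1,Z^2,\dots$ in bases of $A_1,A_2,\dots$
are linearly independent over $\Qbb(s)$, as functions of $(V,X,p)$.
\end{enumerate}}

Thus, if two singularities have resolutions with multiplicities at most
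$n$, and have the same $Z^1,\dots,Z^n$, then no invariant of the form
\eqref{formula} distinguishes them.

\subsection{}
The term of degree $0$ of $Z^N$ is the twisted topological zeta function
$Z_{\rm top}^{(N)}$ of \cite{DL1}. In degree $2$, the relations
\eqref{AN} are Manin's relations among modular symbols \cite{Ma}.
Integration of a weight two cusp form on $\Gamma_1(N)$ is therefore a
linear form on $A_N$, and turns $Z^N$ into a scalar zeta function
(\S\ref{cusp}).

The first instance occurs at level $11$. For $a\in\Zbb/11$, let
$\gamma(a)$ be $1$ if $a=3,4$, be $-1$ if $a=7,8$, and be $0$
otherwise. Then
\begin{equation}\label{eleven}
\sum_I\chi_I(p)\,\gamma(m_j/m_i)
\prod_{\ell\in I\smallsetminus\{i,j\}}\frac1{m_\ell s+\nu_\ell}
\end{equation}
is independent of the resolution. Here the sum is over the sets $I$
having exactly two elements $i,j$ whose multiplicities are prime to
$11$. For the isolated singularity $x_1^3+x_2^{33}+x_3^{11}=0$ the
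result is $1/(33s+15)-1$ (Example~\ref{brieskorn}).

The topological zeta function is a specialization of the motivic zeta
function \cite{DL2}. We show that the $Z^N$ cannot all be obtained in
this manner: they violate linear relations satisfied by motivic zeta
functions (Proposition~\ref{notmot}).

\subsection{}\label{introspec}
In \cite{Al}, $V$ is allowed to be singular along $X$, so that only the
multiplicities $m_\ell$ are available. Call {\em specialization\/} a
rule assigning a $\Qbb$-valued constructible function $\theta_{X,V}$ on
$X$ to each closed embedding $X\subset V$ with nonempty nonsingular
complement, such that
\begin{itemize}
\item[(S1)] $\pi_*\theta_{\pi^{-1}(X),V'}=\theta_{X,V}$ if
$\pi:V'\to V$ is proper and is an isomorphism over $V\smallsetminus X$;
\item[(S2)] $\theta_{\eta^{-1}(X),U}=\eta^*\theta_{X,V}$ if
$\eta:U\to V$ is smooth.
\end{itemize}
For every function $\alpha$ of the multiplicities, Aluffi defines a
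specialization
\[
\psi^\alpha_{X,V}(p)=\sum_\ell\alpha(m_\ell)\,\chi_{\{\ell\}}(p)
\]
(\cite{Al}, Remark~2.5 and Propositions~2.6, 2.7). For $\alpha(m)=m$
this is his function $\psi$, which extends Verdier's specialization of
the constant function.

Let $\oA_N$ be the quotient of $A_N$ by the squares $z_a^2$, and set
$z_0=0$ in $\oA_N$.\smallskip

\noindent{\bf Theorem II.}
{\em The specializations are precisely the functions
\[
\theta_{X,V}(p)=\sum_I\chi_I(p)\sum_{\ell\in I}
\phi_{m_\ell}\Big(\prod_{j\in I\smallsetminus\{\ell\}}z_{m_j}\Big)\quad,
\]
where $\phi_N:\oA_N\to\Qbb$, $N\ge1$, are arbitrary linear forms. These
forms are determined by $\theta$.}\smallskip

The $\psi^\alpha$ correspond to forms vanishing in positive degree.

Aluffi also defines a motivic counterpart $\Psi$ of $\psi$, modulo the
class $\Tbb=\Lbb-1$ of the multiplicative group. He observes that the
counterpart of $\psi^1$ (that is, $\alpha\equiv1$) lifts to the
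Grothendieck ring, and asks whether $\Psi$ has a natural lift as well
(\cite{Al}, Remark~2.14). We take `natural' to mean that the lift is
defined relatively to $X$ and retains the two properties listed above.
Precisely, a {\em lift of order $r$\/} of $\theta$ is a rule assigning
classes
\[
\Theta_{X,V}\in (K(\Var_X)\otimes\Qbb)/(\Tbb^r)
\]
satisfying (S1) and (S2), such that the fiber of $\Theta_{X,V}$ over $p$
has Euler characteristic $\theta_{X,V}(p)$.\smallskip

\noindent{\bf Theorem III.}
{\em Every specialization has a lift of order $2$. A specialization has
a lift of order $3$ if and only if it is a multiple of $\psi^1$. In
particular, $\Psi$ has no lift to $K(\Var_X)$ satisfying {\rm (S1)} and
{\rm (S2)}.}

\subsection{}
The connection between blow-ups and Manin's relations was discovered by
Kontsevich, Pestun, and Tschinkel \cite{KPT}. They use it to construct
birational invariants of actions of finite abelian groups, and the
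graded pieces of $\oA_N$ are sums of their groups of antisymmetric
symbols (Remark~\ref{higher}). The relations \eqref{AN} also hold among
Eisenstein series of weight one, modulo Eisenstein series of weight two;
see Borisov and Gunnells \cite{BG}. The decomposition in Theorem~II is
modeled on Brion's decomposition of a polytope into its vertex cones
\cite{Br}. The lifts of order $2$ are analogous to Yasuda's lift of the
motivic Serre invariant modulo $\Tbb^2$ \cite{Ya}.

Our results concern weights in rational vector spaces; torsion
invariants are not classified here. We do not know whether the monodromy
conjecture (see \cite{DL1}, and \cite{VV} for subschemes) should extend
to the $Z^N$. The questions in \cite{Al} on Behrend's function are not
addressed.


\section{The definition}\label{def}

We work over an algebraically closed field $k$ of characteristic $0$.
The Euler characteristic $\chi$ is the additive one.

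\subsection{The effect of a blow-up}\label{blowup}
Let $X\subset V$ be a closed embedding with nonempty nonsingular
complement. A {\em resolution\/} is a proper birational morphism
$w:W\to V$ which is an isomorphism over $V\smallsetminus X$, with $W$
nonsingular and $D=w^{-1}(X)$ a divisor with simple normal crossings.

We use the weak factorization theorem (\cite{AKMW}, Theorem~0.3.1 and
the remarks following it) in the same form as \cite{Al}, Lemma~2.2:
{\em any two resolutions of $X\subset V$ are joined by a chain of
resolutions, in which each step is a blow-up, or the inverse of one,
along a connected nonsingular center $Y\subset D$ having normal
crossings with $D$.}

Consider such a blow-up. Let $J\ne\emptyset$ index the components of $D$
containing $Y$, and let $e=\codim_WY-|J|\ge0$. The exceptional divisor
has
\begin{equation}\label{newdata}
m=\sum_{j\in J}m_j\quad,\qquad\text{and, if $V$ is nonsingular,}\quad
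\nu=e+\sum_{j\in J}\nu_j\quad.
\end{equation}
Label each $D_\ell$ by $a_\ell=(m_\ell,\nu_\ell)$; in \S\ref{verdier}
the label will be just $a_\ell=m_\ell$. Introduce a variable $\xi_a$ for
each label, and one more variable $t$. Write
\[
\xi_I=\prod_{\ell\in I}\xi_{a_\ell}\quad,\qquad
Q_J=\sum_{K\subsetneq J}t^{|J|-|K|-1}\xi_K
=\frac{\prod_{j\in J}(\xi_{a_j}+t)-\xi_J}{t}\quad.
\]
We give the stratum $D_I^\circ$ the weight $\xi_I$.

The fiber of the blow-up over a point of $Y\cap D_I^\circ$ is
$\Pbb^{|J|+e-1}$. It lies in the proper transform of $D_\ell$ for
$\ell\in I\smallsetminus J$, while the proper transforms of the $D_j$,
$j\in J$, cut coordinate hyperplanes on it. The points lying on exactly
the hyperplanes indexed by $K\subseteq J$ form a set of class
$\Tbb^{|J|-|K|-1}\Lbb^e$ if $K\ne J$, and $[\Pbb^{e-1}]$ if $K=J$. This
description is Zariski locally trivial over $Y\cap D_I^\circ$. Hence, if
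$b$ is the label of the exceptional divisor and $t=\Tbb$, the blow-up
replaces the weight $\xi_I$ along $Y\cap D_I^\circ$ by
\begin{equation}\label{fiber}
\xi_{I\smallsetminus J}\;\xi_b\,
\big(\Lbb^eQ_J+[\Pbb^{e-1}]\,\xi_J\big)\quad.
\end{equation}
For Euler characteristics, set $t=0$, $\Lbb=1$, $[\Pbb^{e-1}]=e$.

\begin{lemma}\label{toric}
Suppose that $t$ and the $\xi_a$ are elements of a commutative ring
satisfying $\xi_{a+b}(\xi_a+\xi_b+t)=\xi_a\xi_b$ for all labels $a,b$.
Let $\sigma=\sum_{j\in J}a_j$. Then $\xi_\sigma Q_J=\xi_J$.
\end{lemma}

\begin{proof}
If $|J|=1$, then $Q_J=1$. Assume the statement for $J$, and let $J'$ be
obtained by adding an index with label $b$. Then
\[
Q_{J'}=\xi_J+(\xi_b+t)Q_J=(\xi_\sigma+\xi_b+t)Q_J\quad,
\]
and therefore $\xi_{\sigma+b}Q_{J'}=\xi_\sigma\xi_bQ_J=\xi_{J'}$.
\end{proof}

\subsection{Invariant formulas}
The following singularities will serve to test formulas.

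\begin{example}\label{test}
Given $\bd=((m_i,\nu_i))_{i=1}^r$, let $V_\bd=\prod_i\Abb^{\nu_i}$, and
let $X_\bd$ be defined by $\prod_i\mathfrak m_i^{m_i}$, where
$\mathfrak m_i$ is the ideal of the origin in the $i$-th factor. The
product $W_\bd$ of the blow-ups of the factors at their origins is a
resolution with numerical data $\bd$. The fiber over $0$ is
$\bigcap_iD_i=\prod_i\Pbb^{\nu_i-1}$. Thus \eqref{formula} equals
$\nu_1\cdots\nu_r\,F(\bd)$ at $p=0$.
\end{example}

Let $C$ be the commutative $\Qbb$-algebra generated by the $\xi_a$,
$a\in\Zbb_{>0}^2$, with relations
\begin{align}
\xi_{a+b}(\xi_a+\xi_b)&=\xi_a\xi_b\quad,\label{R1}\\
\xi_{a+(0,e)}(1+e\,\xi_a)&=\xi_a\qquad(e\ge1)\quad.\label{R2}
\end{align}
The relations have no constant term, so $C=\Qbb\oplus C_+$, where $C_+$
is spanned by the monomials $\xi_\bd=\prod_i\xi_{(m_i,\nu_i)}$ with
$\bd\ne\emptyset$.

\begin{prop}\label{univ}
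A formula $F$ is invariant if and only if $\xi_\bd\mapsto F(\bd)$
defines a linear map on $C_+$.
\end{prop}

\begin{proof}
Assume that it does. By weak factorization and \eqref{fiber}, it
suffices to prove that $\xi_{\sigma+(0,e)}(Q_J+e\xi_J)=\xi_J$ in $C$,
with $t=0$. By Lemma~\ref{toric} and \eqref{R2},
\[
\xi_{\sigma+(0,e)}(Q_J+e\xi_J)
=\xi_{\sigma+(0,e)}(1+e\xi_\sigma)Q_J=\xi_\sigma Q_J=\xi_J\quad.
\]

Conversely, let $F$ be invariant, and view it as a linear map on
polynomials in the $\xi_a$ without constant term. Compare, at $p=0$, the
resolution $W_\bd$ with its blow-up along $D_1\cap D_2$. The fiber over
$0$ lies in the center and has nonzero Euler characteristic. By
\eqref{fiber}, as $\bd$ varies we find that $F$ respects the product of
\eqref{R1} with any monomial. The same holds for \eqref{R2}: use
$X_\bd\times\Abb^e\subset V_\bd\times\Abb^e$, and blow up
$D_1\times\{0\}$ in $W_\bd\times\Abb^e$. These products span the ideal
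of relations.
\end{proof}

The problem is now to understand the ring $C$.

\subsection{Definition of $Z^N_{X,V}$}

\begin{lemma}\label{nilp}
The $z_a$ are nilpotent in $A_N$. Hence $A_N$ is a finite-dimensional
local $\Qbb$-algebra.
\end{lemma}

\begin{proof}
Consider the images of the $z_a$ under a homomorphism to a field. Let
$H$ consist of $0$ and of those $a$ for which $z_a\ne0$. It is stable
under $a\mapsto-a$. If $a,b\in H$ and $a,b,a+b$ are nonzero, then
$z_{a+b}(z_a+z_b)=z_az_b\ne0$; so $a+b\in H$, and
$1/z_{a+b}=1/z_a+1/z_b$. Thus $H$ is a finite group, and $a\mapsto1/z_a$,
$0\mapsto0$ embeds it in the additive group of a field of characteristic
$0$. It follows that $H=0$.
\end{proof}

In particular \eqref{zeta} makes sense. We allow $\nu=0$ in it.

\begin{defin}\label{maindef}
For $V$ nonsingular and $p\in X$, the {\em zeta function of level $N$\/}
is
\[
Z^N_{X,V}(p)=\sum_I\chi_I(p)\prod_{\ell\in I}\zeta_N(m_\ell,\nu_\ell)
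\in A_N(s)\quad.
\]
\end{defin}

For elements $x,\alpha$ of a commutative ring with $1+\alpha x$
invertible, put $x^{[\alpha]}=x/(1+\alpha x)$. Informally, this adds
$\alpha$ to $1/x$. Since
$1+\beta x^{[\alpha]}=(1+(\alpha+\beta)x)/(1+\alpha x)$, we have
$(x^{[\alpha]})^{[\beta]}=x^{[\alpha+\beta]}$, one side being defined if
the other is. With $\Delta(x,y,z)=z(x+y)-xy$, clearing denominators
gives
\begin{equation}\label{shift}
\Delta\big(x^{[\alpha]},y^{[\beta]},z^{[\alpha+\beta]}\big)
=\frac{\Delta(x,y,z)}{(1+\alpha x)(1+\beta y)(1+(\alpha+\beta)z)}\quad.
\end{equation}

\begin{lemma}\label{hom}
The elements $\zeta_N(m,\nu)$, $m\ge1$, $\nu\ge0$, satisfy \eqref{R1}
and \eqref{R2}.
\end{lemma}

\begin{proof}
Relation \eqref{R2} holds because
$\zeta_N(m,\nu+e)=\zeta_N(m,\nu)^{[e]}$. For \eqref{R1}, let
$a=(m,\nu)$, $b=(m',\nu')$, $\alpha=ms+\nu$, $\beta=m's+\nu'$, and
$x=\zeta_N(a)$, $y=\zeta_N(b)$. Up to exchanging $a$ and $b$, there are
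four cases.
\begin{itemize}
\item If $N$ divides none of $m,m',m+m'$, then
$\Delta(z_m,z_{m'},z_{m+m'})=0$ by \eqref{AN}, and we apply
\eqref{shift}.
\item If $N$ divides only $m$, then $x=1/\alpha$ and
$\zeta_N(a+b)=y^{[\alpha]}$; and $y^{[\alpha]}(1/\alpha+y)=y/\alpha$.
\item If $N$ divides only $m+m'$, then $x=z_m/(1+\alpha z_m)$ and
$y=-z_m/(1-\beta z_m)$. So $x+y=(\alpha+\beta)xy$, as needed.
\item If $N$ divides $m$ and $m'$, then $x=1/\alpha$, $y=1/\beta$, and
again $x+y=(\alpha+\beta)xy$.\qedhere
\end{itemize}
\end{proof}

We obtain ring homomorphisms
\[
h_N:C\to A_N(s)\quad,\qquad\xi_{(m,\nu)}\mapsto\zeta_N(m,\nu)\quad.
\]
By Proposition~\ref{univ}, this proves part (1) of Theorem~I.

\begin{example}
We have $A_1=A_2=\Qbb$, and $A_3=\Qbb[z]/(z^2)$ with $z=z_1=-z_2$. The
standard resolution of a plane cusp has a central component with data
$(6,5)$, meeting three components with data $(2,2)$, $(3,3)$, $(1,1)$.
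At the singular point,
\[
Z^3=-z+\frac1{3s+3}+\frac1{6s+5}\Big(-1-z+\frac1{3s+3}+z\Big)
=\frac1{6s+5}-z\quad.
\]
\end{example}


\section{Completeness}\label{complete}

\subsection{A ring without discrepancies}
Let $B$ be the commutative graded $\Qbb$-algebra generated by
$u_1,u_2,\dots$ in degree $1$, with relations
\[
u_{a+b}(u_a+u_b)=u_au_b\quad.
\]
Let $B_n$ be the subalgebra generated by $u_1,\dots,u_n$, so that
$B_0=\Qbb$. By Lemma~\ref{hom} there are homomorphisms
\[
g_N:B\to A_N[s,s^{-1}]\quad,\qquad u_m\mapsto\zeta_N(m,0)\quad.
\]
The next statement is the key point. It shows that the algebras $A_N$
are forced on us as soon as we order the generators by multiplicity.

\begin{prop}\label{structure}
For $N\ge1$ and $j\ge0$, let $G_j=\sum_{i\le j}u_N^iB_{N-1}$. For
$j\ge1$, the map
\[
P(z_1,\dots,z_{N-1})\mapsto u_N^j\,P(u_1,\dots,u_{N-1})
\]
is an isomorphism $A_N\to G_j/G_{j-1}$. Further, $(g_1,\dots,g_n)$ is
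injective on $B_n$ for all $n\ge1$.
\end{prop}

\begin{proof}
The quotient $G_j/G_{j-1}$ is a $B_{N-1}$-module generated by $u_N^j$.
For $0<a<N$, let $z_a$ act on it as $u_a$. We check that these operators
satisfy \eqref{AN}. First,
\[
u_N^j(u_a+u_{N-a})=u_N^{j-1}u_au_{N-a}\in G_{j-1}\quad,
\]
so $z_a+z_{-a}$ acts as zero. Next, let $0<a,b,c<N$ with
$a+b+c\equiv0$ modulo $N$. Replacing $a,b,c$ by $N-a,N-b,N-c$ if
necessary, we may assume that $a+b+c=N$. Then $u_{a+b}$ acts as $-z_c$,
and the relation $u_{a+b}(u_a+u_b)=u_au_b$ becomes the quadratic
relation in \eqref{AN}. So the map in the statement is well defined and
onto.

For $0<a<N$, the element $g_N(u_a)=z_a/(1+asz_a)$ is a polynomial in $s$
with constant term $z_a$, while $g_N(u_N)=(Ns)^{-1}$. Therefore the
coefficient of $(Ns)^{-j}$ in $g_N$ vanishes on $G_{j-1}$, and takes the
value $P(z_1,\dots,z_{N-1})$ on $u_N^jP(u_1,\dots,u_{N-1})$. This gives
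an inverse to our map.

Since $B_N=\bigcup_jG_j$, it also follows that $g_N$ does not vanish on
any element of $B_N\smallsetminus B_{N-1}$. Every nonconstant element of
$B_n$ is of this type for some $N\le n$, and the last assertion follows.
\end{proof}

\subsection{Restoring the discrepancies}
Let $C_n\subset C$ be the subalgebra generated by the $\xi_{(m,\nu)}$
with $m\le n$.

\begin{prop}\label{inj}
The homomorphism $(h_1,\dots,h_n)$ is injective on $C_n$.
\end{prop}

\begin{proof}
We compare $C$ with $B$ after a generic translation of $s$. Put
$x_m=\xi_{(m,1)}$. By \eqref{R2}, $1+ex_m$ is invertible, with inverse
$1-e\xi_{(m,1+e)}$; and $\xi_{(m,\nu)}=x_m^{[\nu-1]}$.

Let $\tau$ be an indeterminate, and let $d_m=1+(m\tau-1)x_m\in C[\tau]$.
The coefficients $1-x_m$ and $mx_m$ of $d_m$ generate the unit ideal. A
zero-divisor in $C[\tau]$ is annihilated by a nonzero element of $C$
(McCoy's theorem), so $d_m$ is not a zero-divisor. Hence $C$ embeds in
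\[
C'=(C\otimes\Qbb(\tau))[d_1^{-1},d_2^{-1},\dots]\quad.
\]
By \eqref{R1}, $\Delta(x_a,x_b,x_{a+b}^{[1]})=0$. Applying \eqref{shift}
with $\alpha=a\tau-1$, $\beta=b\tau-1$, we get a homomorphism
\[
\iota:B\otimes\Qbb(\tau)\to C'\quad,\qquad
u_m\mapsto x_m^{[m\tau-1]}\quad,
\]
and $\xi_{(m,\nu)}=\iota(u_m)^{[\nu-m\tau]}$. Consequently each
$f\in C_n$ may be written as $\iota(P)/\iota(P')$, with
$P,P'\in B_n\otimes\Qbb(\tau)$ and $\iota(P')$ invertible.

The image of $d_m$ under $h_N$ is $m(s+\tau)/(ms+1)$ if $N$ divides $m$,
and is unipotent otherwise. So $h_N$ extends to
$C'\to A_N\otimes\Qbb(s,\tau)$. Checking on the $u_m$, we see that
$h_N\circ\iota$ is $g_N$ followed by the injective substitution
$s\mapsto s+\tau$. If $h_N(f)=0$ for all $N\le n$, then $g_N(P)=0$ for
all $N\le n$. By Proposition~\ref{structure}, $P=0$, and so $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~I, parts {\rm(2)} and {\rm(3)}]
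An invariant formula is a linear map on $C_+$, by
Proposition~\ref{univ}. Its restriction to $C_+\cap C_n$ factors through
the injective linear map $(h_1,\dots,h_n)$, and this gives $\lambda$.
Conversely, suppose that the maps $\lambda$ exist. Given two
resolutions, choose $n$ bounding the multiplicities of both, and apply
part (1). This proves (2).

Extend $h_N$ linearly to $C\otimes\Qbb(s)$. This extension is onto
$A_N(s)$: for $0<m<N$, the element $z_m=\zeta_N(m,1)^{[-ms-1]}$ is a
polynomial in the nilpotent element $\zeta_N(m,1)$. The target is an
Artinian local ring, and the induced map to its residue field is nonzero
on $\xi_{(m,\nu)}$ exactly when $N$ divides $m$. Thus the kernels of the
$h_N$, together with the ideal $C_+\otimes\Qbb(s)$, are pairwise
comaximal. By the Chinese remainder theorem,
\[
C_+\otimes\Qbb(s)\to A_1(s)\times\dots\times A_n(s)
\]
is onto. By Example~\ref{test}, the values of $(Z^1,\dots,Z^n)$ then
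span the target over $\Qbb(s)$, and this is (3).
\end{proof}


\section{Example: cusp forms}\label{cusp}

\subsection{Modular symbols}
A linear form on the part of degree $r$ of $\oA_N$ is the same as a
function $\phi$ on $(\Zbb/N)^r$ which is symmetric, is odd in each
variable, and satisfies
\begin{equation}\label{manin}
\phi(a,b,\dots)+\phi(b,c,\dots)+\phi(c,a,\dots)=0
\quad\text{if }a+b+c=0\quad.
\end{equation}
(The case $c=0$ accounts for the relations $z_a^2=0$.) If $N$ does not
divide $m$, the image of $\zeta_N(m,\nu)$ in $\oA_N\otimes\Qbb(s)$ is
just $z_m$. So $\phi$ takes $Z^N_{X,V}(p)$ to
\[
Z^\phi_{X,V}(p)=\sum_{I\,:\,|I'|=r}\chi_I(p)\,
\phi\big((m_j)_{j\in I'}\big)
\prod_{\ell\in I\smallsetminus I'}\frac1{m_\ell s+\nu_\ell}\quad,
\]
where $I'$ is the set of $j\in I$ such that $N$ does not divide $m_j$.

We recall Manin's theorem (\cite{Ma}; see \cite{Me} for $\Gamma_1(N)$).
If $a,b$ generate $\Zbb/N$, choose $g\in SL_2(\Zbb)$ with bottom row
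congruent to $(a,b)$, and let $[a,b]$ be the class of the path from
$g(0)$ to $g(\infty)$ in the homology of the modular curve $X_1(N)$
relative to its cusps. These classes generate the relative homology.
They satisfy
\[
[a,b]=[-a,-b]=-[b,-a]\quad,\qquad
[a,b]+[b,c]+[c,a]=0\quad\text{if }a+b+c=0\quad.
\]
The antiholomorphic involution $\kappa$ induced by reflection in the
imaginary axis takes $[a,b]$ to $[-a,b]$.

View a cusp form of weight two on $\Gamma_1(N)$ as a holomorphic
differential $\omega$ on $X_1(N)$. Put
\[
\phi_\omega(a,b)=\int_{[a,b]}\omega-\int_{[-a,b]}\omega
\]
if $a,b$ generate $\Zbb/N$, and $\phi_\omega(a,b)=0$ otherwise.

\begin{prop}\label{forms}
The map $\omega\mapsto\phi_\omega$ embeds the space of cusp forms in the
space of complex linear forms on the part of degree $2$ of $\oA_N$.
Linearly independent cusp forms give zeta functions $Z^{\phi_\omega}$
which are linearly independent over $\Cbb(s)$.
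\end{prop}

\begin{proof}
By the relations recalled above, $\phi_\omega$ is odd in each variable,
is symmetric, and satisfies \eqref{manin}. If $\phi_\omega=0$, then
$\omega$ and $\kappa^*\omega$ have the same periods. One is holomorphic
and the other is antiholomorphic, so $\omega=0$. The second assertion
follows from Theorem~I(3).
\end{proof}

In particular, for a prime $N\ge5$ the part of degree $2$ of $A_N$ has
dimension at least $(N-5)(N-7)/24$, the genus of $X_1(N)$.

\begin{remark}\label{higher}
Sort the monomials of degree $r\ge2$ in $\oA_N$ by the subgroup
$\Zbb/d$ generated by their indices. The corresponding summand is the
group $\mathcal M_r^-(\Zbb/d)\otimes\Qbb$ of \cite{KPT}. It is described
in that paper in terms of the top cohomology of a congruence subgroup of
$GL_r(\Zbb)$. We will not use this description.
\end{remark}

\subsection{Level $11$}
Let $\gamma$ be as in the introduction. Put $\phi(a,b)=\gamma(b/a)$ for
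$a,b$ nonzero modulo $11$, and $\phi(a,b)=0$ otherwise. As
$\gamma(1/a)=\gamma(a)=-\gamma(-a)$, this function is symmetric and odd.
Up to scaling and order, the triples of nonzero residues with sum zero
are $(1,1,9)$ and $(1,2,8)$. For these, \eqref{manin} reads
$\gamma(1)+2\gamma(9)=0$ and $\gamma(2)+\gamma(4)+\gamma(8)=0$, and both
hold. The zeta function $Z^\phi$ is \eqref{eleven}.

\begin{example}\label{brieskorn}
Let $X\subset\Abb^3$ be defined by $x_1^3+x_2^{33}+x_3^{11}$, and let
$p=0$. This polynomial is nondegenerate for its Newton polyhedron, whose
normal fan is the subdivision of the octant at $v=(11,1,3)$. The cones
$\langle v,e_i\rangle$ and $\langle v,e_1,e_3\rangle$ are regular, so we
get a toric resolution by adding rays in the interior of the other two
maximal cones. The divisor of $v$ has data $(33,15)$, and it is the only
exceptional divisor meeting the proper transform of $X$.

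The rays in $\langle v,e_1,e_2\rangle$ have multiplicities divisible by
$11$, and do not contribute. In $\langle v,e_2,e_3\rangle$ use the rays
\[
v_i=(i,1,\lceil3i/11\rceil)\quad,\qquad0\le i\le11\quad,
\]
so that $v_0=e_2$, $v_{11}=v$, and $v_i$ has multiplicity $3i$. A
regular subdivision consists of the cones
$\langle e_3,v_i,v_{i+1}\rangle$ and of the cones
$\langle v_i,v_j,v_l\rangle$ with $(i,j,l)$ in the list
\begin{gather*}
(0,1,2),\ (0,2,3),\ (0,3,7),\ (0,7,11),\ (7,10,11),\\
(3,4,5),\ (3,5,6),\ (3,6,7),\ (7,8,9),\ (7,9,10)\quad.
\end{gather*}
The strata occurring in \eqref{eleven} are unions of torus orbits over
$0$, so their Euler characteristics count maximal cones. Only the cones
with exactly two multiplicities prime to $11$ contribute. Those
containing $e_3$ give $\sum_{i=1}^9\gamma(1+1/i)=0$. The first three in
the list give $\gamma(2)+\gamma(3/2)+\gamma(7/3)=-1$. The cone
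$(7,10,11)$ gives $\gamma(10/7)/(33s+15)$, and $10/7\equiv3$. Thus
\[
Z^\phi_{X,\Abb^3}(0)=\frac1{33s+15}-1\quad.
\]
\end{example}

\subsection{Comparison with the motivic zeta function}
The local (naive) motivic zeta function is given on a resolution by
\[
Z^{\rm mot}_{X,V}(p)=\Lbb^{-\dim V}\sum_I[D_I^\circ\cap w^{-1}(p)]
\prod_{\ell\in I}\frac{\Lbb-1}{\Lbb^{\nu_\ell}T^{-m_\ell}-1}\quad,
\]
see \cite{DL2}. One recovers $Z^1$ by setting $T=\Lbb^{-s}$ and letting
$\Lbb\to1$. Hence every linear relation over $\Qbb[\Lbb^{\pm1}]$ among
motivic zeta functions yields, at $\Lbb=1$, a relation among the
corresponding $Z^1$. The same would be true of any invariant obtained
from $Z^{\rm mot}$ by a linear specialization taking $\Lbb$ to $1$.

\begin{prop}\label{notmot}
There are finitely many $X_i\subset V_i$, with $V_i$ nonsingular, points
$p_i\in X_i$, elements $r_i\in\Qbb[\Lbb^{\pm1}]$, and a level $N$, such
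that
\[
\sum_ir_i(\Lbb)\,Z^{\rm mot}_{X_i,V_i}(p_i)=0\quad,\qquad
\sum_ir_i(1)\,Z^N_{X_i,V_i}(p_i)\ne0\quad.
\]
\end{prop}

\begin{proof}
Use Example~\ref{test} with $\bd=((a,a),(b,b),(c,c))$ and $a,b,c\le n$.
Setting $x=\Lbb/T$, the motivic zeta function at the origin is
$(\Lbb-1)^3\,q_\bd(\Lbb)\,f_\bd(x)$, where
\[
q_\bd=\frac{[\Pbb^{a-1}][\Pbb^{b-1}][\Pbb^{c-1}]}{\Lbb^{a+b+c}}\quad,
\qquad f_\bd=\frac1{(x^a-1)(x^b-1)(x^c-1)}\quad.
\]
The zeta function of level $N$ is $q_\bd(1)\zeta_N(\bd)$, and
$q_\bd(1)=abc\ne0$.

The $f_\bd$ vanish at infinity, and have poles of order at most $3$ in a
fixed set of at most $n^2$ roots of unity. So they span a space of
dimension at most $3n^2$.

On the other hand, $\zeta_N(\bd)$ is $g_N(u_au_bu_c)$ with $s$ replaced
by $s+1$. By Proposition~\ref{structure}, the vectors
$(\zeta_N(\bd))_{N\le n}$ span a $\Qbb$-vector space isomorphic to the
part of degree $3$ of $B_n$. By the case $j=1$ of the same proposition,
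and by Proposition~\ref{forms}, its dimension is at least
\[
\sum_{5\le N\le n,\ N\text{ prime}}\frac{(N-5)(N-7)}{24}\quad.
\]
This exceeds $3n^2$ for large $n$. Hence there are rational numbers
$\rho_\bd$ with $\sum\rho_\bd f_\bd=0$ and
$\sum\rho_\bd\zeta_N(\bd)\ne0$ for some $N$. The coefficients
$r_\bd=\rho_\bd\prod_{\bd'\ne\bd}q_{\bd'}$ have the stated properties.
\end{proof}


\section{Verdier specializations, and motivic lifts}\label{verdier}

\subsection{}
We now allow $V$ to be singular along $X$, and label components by their
multiplicities. Let $R$ be the commutative $\Qbb[t]$-algebra generated
by $\xi_1,\xi_2,\dots$, with relations
\begin{equation}\label{Rt}
\xi_{a+b}(\xi_a+\xi_b+t)=\xi_a\xi_b\quad,\qquad
\xi_a(\xi_a+t)=0\quad.
\end{equation}
Then $R=\Qbb[t]\oplus R_+$, where $R_+$ is the ideal generated by the
$\xi_a$. For a multiset $\bm=(m_1,\dots,m_n)$ write
$\xi_\bm=\prod_i\xi_{m_i}$.

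\begin{prop}\label{univspec}
Specializations correspond bijectively to linear forms $F$ on
$R_+/tR_+$, by
\[
\theta_{X,V}(p)=\sum_I\chi_I(p)F(\xi_I)\quad.
\]
The specialization $\theta$ has a lift of order $r$ if and only if $F$
lifts to a $\Qbb[t]$-linear map $R_+\to\Qbb[t]/(t^r)$.
\end{prop}

\begin{proof}
Let $\widetilde F:R_+\to\Qbb[t]/(t^r)$ be $\Qbb[t]$-linear. With
$t=\Tbb$, set
\[
\Theta_{X,V}=\sum_I\widetilde F(\xi_I)\,[D_I^\circ\to X]\quad.
\]
In the notation of \S\ref{blowup}, the exceptional divisor has label
$\sigma=\sum_{j\in J}m_j$. Lemma~\ref{toric} gives
$\xi_\sigma Q_J=\xi_J$, and hence
$\xi_\sigma\xi_J=\xi_\sigma^2Q_J=-t\xi_J$. Therefore
\[
\xi_\sigma\big(\Lbb^eQ_J+[\Pbb^{e-1}]\xi_J\big)
=\big(\Lbb^e-\Tbb[\Pbb^{e-1}]\big)\xi_J=\xi_J\quad.
\]
By \eqref{fiber} and weak factorization, $\Theta_{X,V}$ is independent
of the resolution. It satisfies (S1), because a resolution of $V'$ may
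be used for $V$; and it satisfies (S2), because resolutions are
preserved by smooth base change. For $r=1$, taking Euler characteristics
of fibers shows that every $F$ defines a specialization. For general
$r$, we have produced a lift of it.

Conversely, let $\theta$ be a specialization. Let $F(\xi_\bm)$ be its
value at the origin for the divisor $x_1^{m_1}\cdots x_n^{m_n}=0$ in
$\Abb^n$. By (S2), this does not depend on the order of the $m_i$. Near
a point of $D_I^\circ$ in a resolution, local equations for the
$D_\ell$, $\ell\in I$, define a smooth morphism to $\Abb^{|I|}$, and $D$
is the inverse image of such a divisor. So $\theta_{D,W}=F(\xi_I)$ along
$D_I^\circ$, and (S1) gives the stated expression for $\theta_{X,V}$.
Now apply (S1) at the origin to the blow-up of $\Abb^n$ along
$x_1=x_2=0$, and to the blow-up of $\Abb^n\times\Abb^1$ along
$x_1=x_{n+1}=0$. By \eqref{fiber}, $F$ respects the products of the
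relations \eqref{Rt} with all monomials, at $t=0$. Thus $F$ is a linear
form on $R_+/tR_+$.

Finally, let $\Theta$ be a lift of order $r$ of $\theta$. The virtual
Poincar\'e polynomial, evaluated at $-\sqrt{1+t}$, is a ring
homomorphism $K(\Var_k)\to\Qbb[[t]]$ which takes $\Tbb$ to $t$ and
reduces to $\chi$ modulo $t$. Define $\widetilde F(\xi_\bm)$ by applying
it to the fiber of $\Theta$ over the origin, for the same monomial
divisor. By (S2), the restriction of $\Theta_{D,W}$ to $D_I^\circ$ is
Zariski locally the pull-back of the corresponding fiber. The same two
blow-ups then show that $\widetilde F$ respects \eqref{Rt} modulo $t^r$.
\end{proof}

\subsection{}
Substitute $y_a=2\xi_a+t$. The relations \eqref{Rt} become
\begin{equation}\label{Ey}
y_{a+b}(y_a+y_b)=y_ay_b+t^2\quad,\qquad y_a^2=t^2\quad.
\end{equation}
Let $E$ be the $\Qbb$-algebra generated by the $y_a$ with these
relations, where $t^2$ is read as an abbreviation for $y_1^2$. Then
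\begin{equation}\label{RE}
R=E\oplus tE\quad,\qquad R/tR=E/t^2E\quad.
\end{equation}

In $\oA_N$ the identity $z_{a+b}(z_a+z_b)=z_az_b$ holds for all
$a,b\in\Zbb/N$. So $y_a\mapsto z_a$ is a homomorphism $E\to\oA_N$, and
makes $\oA_N$ an $E$-module. There is a derivation
\[
\partial_N:E\to\oA_N\quad,\qquad\partial_N(y_a)=\delta_{a,N}\quad.
\]
Indeed, $\partial_N(y_a^2)=2\delta_{a,N}z_a=0$, and $\partial_N$ takes
$y_{a+b}(y_a+y_b)-y_ay_b$ to
\[
\delta_{a+b,N}(z_a+z_b)+\delta_{a,N}(z_{a+b}-z_b)
+\delta_{b,N}(z_{a+b}-z_a)=0\quad.
\]
Note that $\partial_N$ vanishes on $t^2E$.

\begin{prop}\label{vertex}
The map $\partial=(\partial_N)_{N\ge1}:E\to\bigoplus_N\oA_N$ is onto,
with kernel $\Qbb\oplus t^2E$. Further, $t^2y_a=t^2y_1$ for all $a$.
\end{prop}

\begin{proof}
Let $E_N$ be the subalgebra generated by $y_1,\dots,y_N$, and let
$N\ge2$. Since $y_N^2=y_1^2$, the quotient $G=E_N/E_{N-1}$ is generated
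by $y_N$ as an $E_{N-1}$-module. For $0<a<N$, denote by $Y_a$ the action
of $y_a$ on $G$, and read the index modulo $N$. As in the proof of
Proposition~\ref{structure}, the relations \eqref{Ey} give
\[
Y_{-a}=-Y_a\quad,\qquad Y_a^2=t^2\quad,\qquad
Y_aY_b+Y_bY_c+Y_cY_a=-t^2
\]
for nonzero $a,b,c$ with $a+b+c=0$. Add the last relation over all
$(N-1)(N-2)$ ordered triples. We have
\[
\sum_{a+b\ne0}Y_aY_b=\Big(\sum_aY_a\Big)^2-\sum_aY_aY_{-a}=(N-1)t^2\quad,
\]
so the result is $3(N-1)t^2=-(N-1)(N-2)t^2$, that is, $(N^2-1)t^2=0$.
Thus $t^2$ acts as zero on $G$, and the $Y_a$ satisfy the relations of
$\oA_N$. We get a surjection
\[
\oA_N\to G\quad,\qquad
P(z_1,\dots,z_{N-1})\mapsto y_NP(y_1,\dots,y_{N-1})\quad.
\]
The derivation $\partial_N$ vanishes on $E_{N-1}$ and induces a left
inverse. Hence $\partial_N:E_N/E_{N-1}\to\oA_N$ is an isomorphism.

By induction on $N$, $(\partial_2,\partial_3,\dots)$ identifies $E/E_1$
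with $\bigoplus_{N\ge2}\oA_N$. On $E_1=\Qbb[y_1]$, the map $\partial_1$
extracts the coefficient of $y_1$. So $\partial$ is onto, with kernel
$\Qbb\oplus t^2E_1$. This kernel contains $t^2E$, and the first
assertion follows. In particular $t^2y_a\in E_1$. The substitution
$y_a\mapsto y_1$ respects \eqref{Ey}, so it is a retraction of $E$ onto
$E_1$. Applying it gives $t^2y_a=t^2y_1$.
\end{proof}

\begin{proof}[Proof of Theorem~II]
By \eqref{RE} and Proposition~\ref{vertex}, $\partial$ identifies
$R_+/tR_+$ with $\bigoplus_N\oA_N$. Modulo $t$ we have $\xi_a=y_a/2$,
and
\[
\partial_N(y_{m_1}\cdots y_{m_n})
=\sum_{i\,:\,m_i=N}\ \prod_{j\ne i}z_{m_j}\quad.
\]
The factor $2^{-n}$ may be absorbed in the part of degree $n-1$ of
$\phi_N$. The theorem now follows from Proposition~\ref{univspec}.
\end{proof}

\begin{proof}[Proof of Theorem~III]
Let $F$ be the linear form corresponding to $\theta$, and extend it to
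$R/tR=E/t^2E$ by $F(1)=0$. By \eqref{RE},
\[
R/t^2R=(E/t^2E)\otimes\Qbb[t]/(t^2)\quad.
\]
So $F$ extends to a $\Qbb[t]$-linear map $R\to\Qbb[t]/(t^2)$, and
$\theta$ has a lift of order $2$.

If $\theta$ has a lift of order $3$, then $F$ lifts to
$\widetilde F:R_+\to\Qbb[t]/(t^3)$. By Proposition~\ref{vertex},
$t^2\xi_a=t^2\xi_1$ in $R$. For $\bm=(m_1,\dots,m_n)$ this gives
\[
t^2\xi_\bm=t^2\xi_1^n=t^2(-t)^{n-1}\xi_1\quad.
\]
Apply $\widetilde F$ and compare coefficients of $t^2$. We find that
$F(\xi_\bm)$ equals $F(\xi_1)$ if $n=1$, and $0$ if $n\ge2$. That is,
$\theta=F(\xi_1)\psi^1$.

Conversely, $\widetilde F(\xi_\bm)=(-t)^{n-1}$ respects \eqref{Rt}, and
lifts $\psi^1$ to every order. This is the lift found in \cite{Al},
Remark~2.14.
\end{proof}

\begin{example}
Since $\xi_a=(y_a-t)/2$, the lift of order $2$ constructed above takes
$\xi_I$ to
$F(\xi_I)-\frac t2\sum_{\ell\in I}F(\xi_{I\smallsetminus\{\ell\}})$. For
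$\psi$ we obtain the class
\[
\sum_\ell m_\ell[D_\ell^\circ]
-\frac\Tbb2\sum_{j<\ell}(m_j+m_\ell)[D_{\{j,\ell\}}^\circ]\quad,
\]
which is independent of the resolution modulo $\Tbb^2$. By Theorem~III
the exponent $2$ cannot be improved.
\end{example}

\begin{remark}
Over $\Cbb$, the $\psi^\alpha$ are the only specializations whose value
at a hypersurface singularity depends just on the cohomology of the
Milnor fiber with its monodromy. Indeed, for $n\ge2$ these data agree
for $x_1^{m_1}\cdots x_n^{m_n}$ and $(x_1\cdots x_n)^g$, where
$g=\gcd(m_i)$; and $\xi_g^n\in tR_+$.
\end{remark}

\begin{remark}
Let $d:D\to X$ be the restriction of $w$, and let
$D_I=\bigcap_{\ell\in I}D_\ell$. The Chern-Schwartz-MacPherson class of
$D_I^\circ$ is $c(TW(-\log D))\cap[D_I]$, by the computation in the
proof of Theorem~3.3 of \cite{Al}. Hence each specialization has a Chern
class
\[
\csm(\theta_{X,V})
=d_*\Big(c(TW(-\log D))\cap\sum_IF(\xi_I)[D_I]\Big)
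\]
in the rational Chow group of $X$. For $\theta=\psi$ the cycle
$\sum_IF(\xi_I)[D_I]$ is $[D]$, and this is the source of Verdier's
compatibility with Chern classes. For the specialization defined by a
modular symbol of degree $2$, it is a combination of the triple
intersections of the components of $D$.
\end{remark}


\end{document}
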